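\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}

\title{The Random Batch Method can raise the critical temperature\\ and create phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{Random Batch Method} (RBM) simulates a mean-field particle system by computing interactions only inside random batches of size $p$, redrawn at each time step $\delta$. This adds noise, so one expects the critical temperature to drop. Guillin, Le Bris and Monmarch\'e asked whether it does and by how much, and confirmed the drop for a spin system and for a diffusion approximation of the scheme in a double well.

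We answer both questions on the torus, for the mean-field limit of the discrete scheme itself. In any dimension, for any smooth interaction and a generic confining potential, we compute the critical temperature of the scheme up to $O(\delta^2)$. We also treat symmetry-breaking transitions, and show that continuous transitions of translation-invariant systems always move down. In general, however, the expected inequality is false: for the Kuramoto interaction in a four-well potential, random batches \textit{raise} the critical temperature. Moreover, the RBM can \textit{create} a phase transition. We give a system which has a unique stationary distribution at every temperature, while its random batch scheme has a critical temperature $\sqrt{\delta/(3(p-1))}+O(\delta)$, for every $p$ and all small $\delta$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $U$ and $W$ be $C^\infty$ functions on $\T^d=(\R/2\pi\Z)^d$, with $W$ even, and let $\sigma>0$ be a \textit{temperature}. As $N\to\infty$, the particle system
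\begin{equation}\label{IPS}\tag{IPS}
dX^i_t=-\nabla U(X^i_t)dt-\frac1{N-1}\sum_{j\ne i}\nabla W(X^i_t-X^j_t)dt+\sqrt{2\sigma}\,dB^i_t,\qquad 1\le i\le N,
\end{equation}
is described by the McKean-Vlasov equation
\begin{equation}\label{NL}\tag{NL}
dX_t=-\nabla V_{\rho_t}(X_t)dt+\sqrt{2\sigma}\,dB_t,\qquad \rho_t=\mathrm{Law}(X_t),\qquad V_\mu:=U+W*\mu .
\end{equation}
The stationary distributions of \eqref{NL} are the solutions of $\rho\propto e^{-V_\rho/\sigma}$.

The \textit{Random Batch Method} of Jin, Li and Liu \cite{JLL} reduces the cost of one Euler step for \eqref{IPS} from $N^2$ to $Np$. The particles are split at random into groups of size $p\ge2$, and each particle only feels its own group. When $N\to\infty$ with $p$ and the time step $\delta$ fixed, the members of a group become independent (see \cite{JL,GLM}), and one obtains
\begin{equation}\label{RB}\tag{D-RB-NL}
Y_{n+1}=Y_n-\delta\nabla U(Y_n)-\frac{\delta}{p-1}\sum_{j=1}^{p-1}\nabla W(Y_n-Y_n^j)+\sqrt{2\sigma\delta}\,G_n .
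\end{equation}
Here the $Y^j_n$ are fresh independent copies of $Y_n$, and the $G_n$ are independent standard Gaussian vectors. We allow $p=\infty$, which stands for the Euler scheme of \eqref{NL} without batches. Define the \textit{critical temperatures}
\begin{align*}
\sigma_c&=\sup\{\sigma>0:\ \text{\eqref{NL} has more than one stationary distribution}\},\\
\sigma_c^{\delta,p}&=\sup\{\sigma>0:\ \text{\eqref{RB} has more than one stationary distribution}\},
\end{align*}
with $\sup\emptyset=0$. Sampling the force heats the system, which led Guillin, Le Bris and Monmarch\'e \cite{GLM} to a question that reads, in this notation:
\begin{center}
\textit{Is $\sigma_c^{\delta,p}$ smaller than $\sigma_c$, and what is the size of the difference?}
\end{center}
They found a decrease in two cases. The first is a random batch version of the Curie-Weiss model. The second is the double well with quadratic interaction of \cite{Daw,Tug}, with \eqref{RB} replaced by a formally derived diffusion, the \textit{effective dynamics}.

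The error analyses of the RBM that we know do not settle the question. The long-time estimates of \cite{JL,JLYZ,YZ} rely on contraction, hence concern a unique equilibrium. Those of \cite{HJL} assume a dominant confinement and a uniform log-Sobolev inequality. Expansions in $\delta$ are classical for invariant measures of linear Markov processes, with exact \cite{TT} or sampled \cite{VZT} gradients, and are known over finite times for McKean-Vlasov equations \cite{JoL}. Bifurcations of the continuous equation \eqref{NL} are studied in \cite{CP,CGPS,Zha,HL}; in particular, \cite{HL} describes the folds and pitchforks whose perturbation we study below.

In this article we work directly with \eqref{RB}. Theorems~\ref{thm:shift} and~\ref{thm:homog} compute $\sigma_c^{\delta,p}-\sigma_c$ to first order. Theorem~\ref{thm:raise} shows that this difference can be positive, and Theorem~\ref{thm:create} shows that the scheme can have a phase transition when \eqref{NL} has none.

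\subsection{The shift of the critical temperature}

\paragraph{Three responses.} For a probability measure $\mu$, let $\Gamma_\mu\propto e^{-V_\mu/\sigma}$ be the associated Gibbs density, and let
\[
\Sigma_\mu=(\nabla W\otimes\nabla W)*\mu-(\nabla W*\mu)\otimes(\nabla W*\mu)
\]
be the covariance of the force exerted by one particle of law $\mu$. Define $u^T_\mu,u^E_\mu,u^B_\mu$, up to additive constants, by
\begin{equation}\label{eq:u}
u^T_\mu=\frac{V_\mu}{\sigma^2},\qquad u^E_\mu=\frac{|\nabla V_\mu|^2}{2\sigma}-\Delta V_\mu,\qquad
\sigma\nabla\cdot(\Gamma_\mu\nabla u^B_\mu)+\nabla^2:(\Sigma_\mu\Gamma_\mu)=0 .
\end{equation}
These functions describe how $\log\Gamma_\mu$ reacts to the temperature, to the Euler step and to the batches.

\paragraph{Folds and pitchforks.} For a stationary distribution $\rho$ of \eqref{NL} at temperature $\sigma$, set
\[
\cN(\rho)=\{\varphi\in C(\T^d):\ \rho(\varphi)=0,\ \ \sigma\varphi+W*(\varphi\rho)\text{ is constant}\}.
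\]
\begin{itemize}
\item We call $\rho$ \textit{regular} if $\cN(\rho)=\{0\}$.
\item We call $\rho$ a \textit{fold} if $\cN(\rho)=\R\varphi$ with $\rho(\varphi^3)\ne0$ and $\Lambda_\rho(u^T)\neq0$, where $\Lambda_\rho(u)=\rho(\varphi u_\rho)$.
\item Suppose that $\cN(\rho)=\R\varphi\neq\{0\}$, and that an isometric involution $Sx=Ox+x_0$ of $\T^d$ satisfies $U\circ S=U$, $W\circ O=W$, $\rho\circ S=\rho$ and $\varphi\circ S=-\varphi$. Let $\chi$ be the $S$-invariant solution of $\chi+\sigma^{-1}W*(\chi\rho)=\varphi^2+\text{const}$ with $\rho(\chi)=0$. In this case we put
\[
\Lambda_\rho(u)=\rho(\varphi\dot u+\chi u_\rho),\qquad \dot u=\frac{d}{dr}\Big|_{r=0}u_{(1+r\varphi)\rho},
\]
and we call $\rho$ a \textit{pitchfork} if $2\rho(\varphi^4)\ne3\rho(\varphi^2\chi)$ and $\Lambda_\rho(u^T)\ne0$.
\end{itemize}
For a fold or a pitchfork, the number
\begin{equation}\label{eq:cp}
c_p(\rho)=\frac{1}{2\Lambda_\rho(u^T)}\left(\Lambda_\rho(u^E)+\frac{\Lambda_\rho(u^B)}{p-1}\right)
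\end{equation}
does not depend on the normalization of $\varphi$. In all our statements, $p$ is fixed and $\delta\to0$.

\begin{theorem}\label{thm:shift}
Let $d\ge1$, let $W$ be smooth and even, and let $2\le p\le\infty$.
\begin{itemize}
\item[(i)] The following holds for all $U$ in a residual subset of $C^\infty(\T^d)$, which does not depend on $p$. If $\sigma_c=0$, then $\sigma_c^{\delta,p}\to0$. If $\sigma_c>0$, the set $\mathcal F$ of folds at temperature $\sigma_c$ is finite and nonempty, and
\[
\sigma_c^{\delta,p}=\sigma_c-\delta\min_{\rho\in\mathcal F}c_p(\rho)+O(\delta^2).
\]
\item[(ii)] Let $U$ be such that $\sigma_c>0$, the stationary distribution of \eqref{NL} is regular for every $\sigma>\sigma_c$, and at $\sigma_c$ there is a single stationary distribution $\rho$, which is a pitchfork. Then
\[
\sigma_c^{\delta,p}=\sigma_c-\delta\,c_p(\rho)+O(\delta^2).
\]
Moreover, for some $\eta>0$ and all small $\delta$, \eqref{RB} has exactly one stationary distribution if $\sigma\ge\sigma_c^{\delta,p}$, and exactly three if $\sigma_c-\eta\le\sigma<\sigma_c^{\delta,p}$.
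\end{itemize}
\end{theorem}

\begin{remark}
If $\Sigma_\mu$ is a fixed scalar $\Sigma$ times the identity, then $u^B=\Sigma u^T$, and the batches contribute $-\delta\Sigma/(2(p-1))$ to the shift. This is the form found in \cite{GLM} on the real line, where the interaction is quadratic and $\Sigma_\mu$ does not depend on $x$. In general $\Lambda_\rho(u^B)/\Lambda_\rho(u^T)$ has no definite sign.
\end{remark}

\paragraph{Translation-invariant systems.} When $U=0$, the space $\cN$ has dimension at least two at a continuous transition, so Theorem~\ref{thm:shift} does not apply. The next result needs no non-degeneracy assumption. Write $\hat W(k)=\int W(x)\cos(k\cdot x)dx$, where $dx$ has total mass one.

\begin{theorem}\label{thm:homog}
Let $U=0$ and $2\le p\le\infty$. Assume that $\sigma_c>0$ and that the uniform distribution is the only stationary distribution of \eqref{NL} at $\sigma_c$. Then $Z_c=\{k\in\Z^d\setminus\{0\}:\hat W(k)=-\sigma_c\}$ is finite and nonempty, and
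\[
\sigma_c^{\delta,p}=\sigma_c-\delta\min_{k\in Z_c}c_{p,k}+o(\delta),\qquad
c_{p,k}=\frac{\sigma_c^2|k|^2}{2}+\frac{\int(k\cdot\nabla W)^2(1+\cos(k\cdot x))dx}{2(p-1)|k|^2}.
\]
In particular, $\sigma_c^{\delta,p}<\sigma_c^{\delta,\infty}<\sigma_c$ for finite $p$ and small $\delta$.
\end{theorem}

For the Kuramoto model $W(x)=-\cos x$, this gives $\sigma_c^{\delta,p}=\frac12-\frac\delta8-\frac{\delta}{4(p-1)}+o(\delta)$.

\subsection{Random batches in a four-well potential}

\paragraph{Attractive interaction.} Adding a confining potential to the Kuramoto model can reverse the inequality.

\begin{theorem}\label{thm:raise}
Let $d=1$, $W(x)=-\cos x$ and $U(x)=-a\cos4x-\cos2x$. For $a$ large enough, Theorem~\ref{thm:shift}(ii) applies and gives, for $2\le p\le\infty$,
\[
\sigma_c^{\delta,p}=\sigma_c+\delta\left(\alpha_E(a)+\frac{\alpha_B(a)}{p-1}\right)+O(\delta^2).
\]
As $a\to\infty$, $\alpha_E(a)$ stays bounded and $\alpha_B(a)/a$ has a positive limit. Hence, given a finite $p$, for all large $a$ and then all small $\delta$ we have $\sigma_c^{\delta,p}>\max(\sigma_c,\sigma_c^{\delta,\infty})$.
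\end{theorem}

\paragraph{Repulsive interaction.} With the opposite sign of $W$, the free energy is strictly convex and \eqref{NL} has no phase transition. The scheme has one.

\begin{theorem}\label{thm:create}
Let $d=1$, $W(x)=\cos x$, $U(x)=-\cos4x$ and $2\le p<\infty$.
\begin{itemize}
\item For every $\sigma>0$, the only stationary distribution of \eqref{NL} is $\rho\propto e^{-U/\sigma}$. Thus $\sigma_c=0$, whereas
\begin{equation}\label{eq:sqrt}
\sigma_c^{\delta,p}=\sqrt{\frac{\delta}{3(p-1)}}+O(\delta).
\end{equation}
\item Put $\beta=\frac{\delta}{3(p-1)\sigma^2}$ and fix $1<\beta_1<\beta_2$. For $\delta$ small and $\beta\in[\beta_1,\beta_2]$, \eqref{RB} has exactly three stationary distributions $\rho_0,\rho_+,\rho_-$. They satisfy
\[
\rho_0(\cos2x)=0,\qquad \rho_\pm(\cos2x)=\pm z_\beta+O(\sqrt\delta),
\]
where $z_\beta$ is the positive solution of $z=\tanh(\beta z)$.
\item In the same regime $\rho_0$ is unstable: the linearization of $\mathrm{Law}(Y_n)\mapsto\mathrm{Law}(Y_{n+1})$ at $\rho_0$ has a real eigenvalue larger than $1$.
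\end{itemize}
\end{theorem}

\begin{remark}
The true equilibrium has $\rho(\cos2x)=0$, so the spurious phases $\rho_\pm$ stay at a distance of order one from it as $\delta\to0$. They appear at a temperature of order $\sqrt\delta$, although the temperature added by the batches is only of order $\delta$. A numerical noise that is negligible compared with the thermal noise is therefore not enough to guarantee a correct phase diagram.
\end{remark}

\begin{remark}
Both examples have the same explanation. If the wells $0$ and $\pi$ hold most of the mass, the sampled force $\pm\sin(x-Y)$ fluctuates little near these wells and strongly near $\pm\pi/2$. Particles leave the hotter wells faster, which increases the imbalance. The depletion of a locally heated well is Landauer's blowtorch effect \cite{Lan}, and phase transitions induced by multiplicative noise are known in physics \cite{VPT}. Here the noise profile is produced by the algorithm and is determined by the law itself.
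\end{remark}

As in \cite{GLM}, phase transitions are understood through the stationary states of the mean-field limit. We do not study the long-time behavior at finite $N$, nor the dynamical stability of $\rho_\pm$. We also do not treat $\R^d$, where explicit schemes with superlinear drift can be transient \cite{RT}.

\medskip
\noindent The proofs are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:stat} rewrites stationarity for \eqref{RB} as an exact nonlocal Fokker-Planck equation, which remains meaningful at $\delta=0$. All four theorems rest on this identity.
\item Section~\ref{sec:shift} proves Theorems~\ref{thm:shift} and~\ref{thm:homog}, and Section~\ref{sec:wells} proves Theorems~\ref{thm:raise} and~\ref{thm:create}.
\item Appendix~\ref{app:tech} contains two technical lemmas, and Appendix~\ref{app:low} proves the low-temperature estimate used for Theorem~\ref{thm:create}.
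\end{itemize}

\section*{Notation}

\begin{itemize}
\item Measures are identified with their densities with respect to $dx$. We write $h(f)=\int fh\,dx$, and $T_\#h$ for the image of $h$ under a map $T$.
\item $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the $L^1$ and uniform norms, and $H^n$ is the Sobolev space on $\T^d$.
\item $\mathcal C_0$ is the space of continuous functions of integral zero, and $\mathcal C/\R$ that of continuous functions modulo constants.
\item $\mathcal P$ is the set of positive continuous probability densities. It is open in $1+\mathcal C_0$.
\item $\nabla^2:M=\sum_{i,j}\partial_i\partial_jM_{ij}$, and $u^{(p)}=\frac12\big(u^E+\frac{u^B}{p-1}\big)$.
\item $C$ and $c$ are positive constants, which may depend on $U$, $W$ and $p$.
\end{itemize}

\section{The stationary equation of the scheme}\label{sec:stat}

Given a probability measure $\mu$, draw $Y^1,\dots,Y^{p-1}$ independently from $\mu$ and consider the random vector field
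\[
b(x)=-\nabla U(x)-\frac1{p-1}\sum_{j=1}^{p-1}\nabla W(x-Y^j).
\]
For $p=\infty$, take $b=-\nabla V_\mu$. Then
\begin{equation}\label{eq:moments}
\E b=-\nabla V_\mu,\qquad \E[b\otimes b]=\nabla V_\mu\otimes\nabla V_\mu+\frac{\Sigma_\mu}{p-1}.
\end{equation}
One step of \eqref{RB} sends $\mu$ to $P_\mu\mu$, where $P_\mu h=e^{\sigma\delta\Delta}\,\E[(\Id+\delta b)_\#h]$. The Markov operator $P_\mu$ has a smooth positive kernel. It is therefore a strict contraction on $L^1$ functions of integral zero, and it has a unique invariant probability density $\Gamma(\mu,\sigma,\delta)$, which is smooth and positive. We set $\Gamma(\mu,\sigma,0)=\Gamma_\mu$.

The stationary distributions of \eqref{RB} (for $\delta>0$) and of \eqref{NL} (for $\delta=0$) are the solutions of $\mu=\Gamma(\mu,\sigma,\delta)$. At least one exists, by the Schauder-Tychonoff theorem applied to the weakly continuous maps $\mu\mapsto P_\mu\mu$ and $\mu\mapsto\Gamma_\mu$.

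\subsection{An exact Fokker-Planck equation}

Fix $\delta_0>0$ such that $\delta_0(\|\nabla^2U\|_\infty+\|\nabla^2W\|_\infty)\le1/2$. For $\delta\in[0,\delta_0]$ and $s\in[0,1]$, the maps $\Id+s\delta b$ are diffeomorphisms, and they and their inverses are uniformly smooth. Define
\[
J_\mu h=\int_0^1\E\big[(\Id+s\delta b)_\#(bh)\big]ds,\qquad B(y)=\frac{y}{e^y-1},\quad B(0)=1,
\]
and let $B_t$ be the Fourier multiplier with symbol $B(t|k|^2)$.

\begin{lemma}\label{lem:exact}
For $0<\delta\le\delta_0$, a smooth function $h$ satisfies $P_\mu h=h$ if and only if
\begin{equation}\label{eq:exact}
\sigma\Delta h=\nabla\cdot B_{\sigma\delta}J_\mu h .
\end{equation}
For $\delta=0$, \eqref{eq:exact} is the stationary Fokker-Planck equation $\sigma\Delta h+\nabla\cdot(h\nabla V_\mu)=0$.
\end{lemma}

\begin{proof}
For a test function $f$, we have $f(x+\delta b)-f(x)=\delta\int_0^1b\cdot\nabla f(x+s\delta b)ds$. Hence $\E[(\Id+\delta b)_\#h]=h-\delta\nabla\cdot J_\mu h$, and $P_\mu h=h$ reads
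\[
(1-e^{-\sigma\delta|k|^2})\hat h(k)=-\delta e^{-\sigma\delta|k|^2}\,\widehat{\nabla\cdot J_\mu h}(k),\qquad k\ne0 .
\]
Multiplying by $-\sigma|k|^2/(1-e^{-\sigma\delta|k|^2})$ gives \eqref{eq:exact}. The case $\delta=0$ follows from \eqref{eq:moments}.
\end{proof}

Write $\lambda=(\mu,\sigma,\delta)$ and $K(\lambda)=\sigma^{-1}\Delta^{-1}\nabla\cdot B_{\sigma\delta}J_\mu$, where $\Delta^{-1}$ takes values in functions of integral zero. The operators $J_\mu$ and $B_t$ are uniformly bounded on each $H^n$. Therefore
\begin{equation}\label{eq:K}
\Gamma(\lambda)=1+K(\lambda)\Gamma(\lambda),\qquad \|K(\lambda)h\|_{H^{n+1}}\le C_n\sigma^{-1}\|h\|_{H^n}\quad(n\ge0),
\end{equation}
with $C_n$ independent of $\lambda$.

\begin{lemma}\label{lem:smooth}
For every $n$, the map $\Gamma:\mathcal P\times(0,\infty)\times[0,\delta_0]\to H^n$ is $C^\infty$, up to and including $\delta=0$. At $\delta=0$ we have, modulo constants,
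\begin{equation}\label{eq:resp}
\partial_\sigma\log\Gamma=u^T_\mu,\qquad \partial_\delta\log\Gamma=u^{(p)}_\mu .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Smoothness.} All derivatives of $B$ are bounded on $[0,\infty)$, so each derivative of $B_{\sigma\delta}$ in $(\sigma,\delta)$ costs two space derivatives. The operator $J_\mu$ is an average of compositions with diffeomorphisms and multiplications by smooth functions, so each derivative in $\delta$ costs one space derivative. For finite $p$, $J_\mu$ is a continuous polynomial in $\mu$. For $p=\infty$, the field $b$ is affine in $\mu$, and each derivative in $\mu$ costs one space derivative. Thus
\begin{equation}\label{eq:loss}
\lambda\mapsto K(\lambda)\ \text{ is $C^j$ with values in }\mathcal L(H^{n+2j+2},H^n),\qquad n,j\ge0 .
\end{equation}

Let $n\ge1$. Splitting a function into frequencies below and above $M$, and using \eqref{eq:K} for the high frequencies, we get locally in $\lambda$
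\[
\|K(\lambda')-K(\lambda)\|_{\mathcal L(H^n)}\le CM^2\|K(\lambda')-K(\lambda)\|_{\mathcal L(H^{n+2},H^n)}+C/M .
\]
So $K$ is continuous in $\mathcal L(H^n)$. Each $K(\lambda)$ is compact on $H^n$. If $h=K(\lambda)h$, then $h$ is smooth, has integral zero and solves \eqref{eq:exact}, so $h=0$. Hence $\mathcal R(\lambda)=(I-K(\lambda))^{-1}$ exists and is continuous in $\mathcal L(H^n)$.

The identity $\mathcal R(\lambda')-\mathcal R(\lambda)=\mathcal R(\lambda')(K(\lambda')-K(\lambda))\mathcal R(\lambda)$ now shows that $\mathcal R$ is $C^1$ in $\mathcal L(H^{n+4},H^n)$, with $D\mathcal R=\mathcal R(DK)\mathcal R$. By this formula, \eqref{eq:loss} and induction, for each $j$ there is $n_j$ such that $\mathcal R$ is $C^j$ in $\mathcal L(H^{n+n_j},H^n)$ for all $n\ge1$. Since $\Gamma=\mathcal R1$, the map $\Gamma$ is smooth.

\medskip\noindent
\textbf{The derivatives.} The first formula in \eqref{eq:resp} is immediate. At $\delta=0$ we have
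\[
\partial_\delta B_{\sigma\delta}=\tfrac\sigma2\Delta,\qquad \partial_\delta J_\mu h=-\tfrac12\nabla\cdot(\E[b\otimes b]h),\qquad J_\mu\Gamma_\mu=\sigma\nabla\Gamma_\mu .
\]
Let $u=\partial_\delta\log\Gamma$. Differentiating \eqref{eq:exact} and using \eqref{eq:moments} gives
\[
\sigma\nabla\cdot(\Gamma_\mu\nabla u)=\frac12\nabla^2:\big(\sigma^2\nabla^2\Gamma_\mu-\E[b\otimes b]\Gamma_\mu\big)
=-\frac12\nabla^2:\Big(\Big(\sigma\nabla^2V_\mu+\frac{\Sigma_\mu}{p-1}\Big)\Gamma_\mu\Big).
\]
Since $\nabla\cdot(\Gamma_\mu\nabla^2V_\mu)=-\Gamma_\mu\nabla u^E_\mu$, the right side equals $\sigma\nabla\cdot(\Gamma_\mu\nabla u^{(p)}_\mu)$.
\end{proof}

\subsection{The self-consistency equation}

By Lemma~\ref{lem:smooth}, stationary distributions are the zeros of the smooth map
\[
F(\mu,\sigma,\delta)=\log\mu-\log\Gamma(\mu,\sigma,\delta)\in\mathcal C/\R .
\]
At a zero $(\rho,\sigma,0)$, its first two derivatives in $\mu$ are
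\begin{equation}\label{eq:A}
Ah=\frac h\rho+\frac{W*h}{\sigma},\qquad D_\mu^2F[h,h']=-\frac{hh'}{\rho^2}.
\end{equation}
The operator $A:\mathcal C_0\to\mathcal C/\R$ is a compact perturbation of an isomorphism. It satisfies $\int hAh'=\int h'Ah$, and its kernel is $\rho\,\cN(\rho)$. Its range is therefore $\{u:\rho(u\varphi)=0\text{ for all }\varphi\in\cN(\rho)\}$. This justifies the definition of $\chi$ in the introduction, namely $A(\chi\rho)=\varphi^2$. If $\rho$ is regular, the implicit function theorem gives exactly one zero of $F$ near $\rho$ for all parameters near $(\sigma,0)$.

\begin{lemma}\label{lem:compact}
The stationary distributions have the following properties.
\begin{itemize}
\item[(i)] If $\rho_n$ is stationary for parameters $(\sigma_n,\delta_n)\to(\sigma,0)$, with $\sigma>0$ and $\delta_n\ge0$, then a subsequence converges uniformly to a stationary distribution of \eqref{NL} at temperature $\sigma$.
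\item[(ii)] There is $\sigma_1$ such that uniqueness holds for all $\sigma\ge\sigma_1$ and $\delta\in[0,\delta_0]$.
\item[(iii)] Suppose that the stationary distribution of \eqref{NL} is regular for every $\sigma>\sigma_c$, and let $\eta>0$. If $\delta$ is small, uniqueness holds for all $\sigma\ge\sigma_c+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Combine \eqref{eq:K} with the inequality $\|h\|_{L^2}\le\epsilon\|h\|_{H^1}+C_\epsilon\|h\|_1$. This bounds $\Gamma$ in $H^1$, and then in every $H^n$, uniformly for $\sigma$ bounded away from $0$. We may thus pass to the limit in \eqref{eq:exact}, which proves (i).

For two stationary distributions $\rho$ and $\rho'$ with $\sigma\ge1$, we have $\|(J_\rho-J_{\rho'})\rho'\|_{L^2}\le C\|\rho-\rho'\|_1\|\rho'\|_{H^1}$. Then \eqref{eq:K} gives $\|\rho-\rho'\|_{L^2}\le C\sigma^{-1}\|\rho-\rho'\|_{L^2}$, which proves (ii).

If (iii) failed, (i) and (ii) would give pairs of distinct stationary distributions converging to the same regular one. This contradicts the implicit function theorem.
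\end{proof}

\section{Computing the critical temperature}\label{sec:shift}

We use the Lyapunov-Schmidt reduction at a zero $(\rho,\bar\sigma,0)$ of $F$. Let $\cN=\cN(\rho)$, and write
\[
\mu=(1+f)\rho+h,\qquad f\in\cN,\quad h\in\mathcal C_0,\quad h(\varphi)=0\ \text{ for all }\varphi\in\cN .
\]
The space $\cN$ is a complement of the range of $A$. So the condition $F(\mu,\sigma,\delta)\in\cN$ locally determines a smooth function $h=h(f,\sigma,\delta)$, with $h=0$ and $D_fh=0$ at $(0,\bar\sigma,0)$. Let $\mathcal G(f,\sigma,\delta)\in\cN$ be the resulting value of $F$. The stationary distributions near $\rho$ correspond bijectively to the small zeros $f$ of $\mathcal G$. By uniqueness of $h$, the map $\mathcal G$ commutes with the symmetries of $(U,W,\rho)$.

\subsection{Folds and pitchforks}\label{sec:folds}

Let $\cN=\R\varphi$, and put $g(r,\sigma,\delta)=\rho\big(\varphi\,\mathcal G(r\varphi,\sigma,\delta)\big)$. The derivatives of $g$ below are taken at $(0,\bar\sigma,0)$, where $g=\partial_rg=0$.

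\paragraph{Near a fold.} By \eqref{eq:resp} and \eqref{eq:A},
\[
\partial_r^2g=-\rho(\varphi^3),\qquad\partial_\sigma g=-\Lambda_\rho(u^T),\qquad\partial_\delta g=-\Lambda_\rho(u^{(p)}).
\]
The zero set of $g$ is thus a smooth graph $\sigma=\hat\sigma(r,\delta)$, and at $(0,0)$
\begin{equation}\label{eq:graph}
\hat\sigma=\bar\sigma,\qquad\partial_r\hat\sigma=0,\qquad\partial_r^2\hat\sigma\ne0,\qquad\partial_\delta\hat\sigma=-c_p(\rho).
\end{equation}

\paragraph{Near a pitchfork.} Here $g$ is odd in $r$, so $g=r\tilde g$ with $\tilde g$ smooth and even. Let $(\vartheta,u)$ be either $(\sigma,u^T)$ or $(\delta,u^{(p)})$. The function $u_\rho$ is $S$-invariant, so it lies in the range of $A$, and $A\partial_\vartheta h=u_\rho$. Using $\varphi^2=A(\chi\rho)$ and the symmetry of $A$, we obtain
\[
\partial_\vartheta\tilde g=\partial_\vartheta\partial_rg=-\int\varphi^2\partial_\vartheta h-\rho(\varphi\dot u)=-\rho(\chi u_\rho)-\rho(\varphi\dot u)=-\Lambda_\rho(u).
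\]
At the parameters $(\bar\sigma,0)$, expanding the logarithm gives $h=\frac12r^2\chi\rho+O(r^3)$, and then
\[
g=\Big(\frac13\rho(\varphi^4)-\frac12\rho(\varphi^2\chi)\Big)r^3+O(r^4).
\]
The zero set of $g$ is therefore the union of $\{r=0\}$ and of a graph $\sigma=\hat\sigma(r,\delta)$, which is even in $r$ and again satisfies \eqref{eq:graph}.

\medskip
In both cases, \eqref{NL} has several stationary distributions at temperatures arbitrarily close to $\bar\sigma$, on the side given by the sign of $\partial_r^2\hat\sigma$. Consequently $\bar\sigma\le\sigma_c$, and $\partial_r^2\hat\sigma<0$ if $\bar\sigma=\sigma_c$. In the latter case, for small $\delta$, the function $\hat\sigma(\cdot,\delta)$ is strictly concave on a fixed neighborhood of $0$. Its maximum is reached at some $r=O(\delta)$ and equals
\begin{equation}\label{eq:max}
\sigma_\rho(\delta)=\sigma_c-\delta\,c_p(\rho)+O(\delta^2).
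\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
(i) By Lemma~\ref{lem:generic}, for $U$ in a residual set, every stationary distribution of \eqref{NL} at every temperature is regular or a fold. There is no fold above $\sigma_c$, so Lemma~\ref{lem:compact}(iii) applies. This settles the case $\sigma_c=0$, and otherwise restricts the problem to $\sigma$ near $\sigma_c$.

Let $\sigma_c>0$. The stationary distributions at $\sigma_c$ are isolated and form a compact set, so there are finitely many. At most one is regular, because regular ones persist above $\sigma_c$. At least one is a fold, because otherwise uniqueness would hold on a neighborhood of $\sigma_c$.

For $(\sigma,\delta)$ near $(\sigma_c,0)$, Lemma~\ref{lem:compact}(i) shows that every stationary distribution is close to one of these. Hence there is at most one if $\sigma>\max_{\rho\in\mathcal F}\sigma_\rho(\delta)$, and there are at least two just below this value. We conclude with \eqref{eq:max}.

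(ii) For $\eta$ and $\delta$ small and $|\sigma-\sigma_c|\le\eta$, all stationary distributions are close to $\rho$. They are given by $r=0$ and by the nonzero solutions of $\hat\sigma(r,\delta)=\sigma$. There are two such solutions if $\sigma<\sigma_\rho(\delta)=\hat\sigma(0,\delta)$, and none otherwise. Lemma~\ref{lem:compact}(iii) covers $\sigma\ge\sigma_c+\eta$.
\end{proof}

\subsection{The translation-invariant case}

We now prove Theorem~\ref{thm:homog}. The free energy
\[
\mathcal E(\mu)=\int\mu\log\mu+\frac1{2\sigma_c}\int(W*\mu)\mu
\]
has a minimizer, and its minimizers are stationary for \eqref{NL} at $\sigma_c$ (see \cite{CP,CGPS}). So the uniform density $1$ minimizes $\mathcal E$, and the second variation gives $\sigma_c+\hat W(k)\ge0$ for $k\ne0$. Hence $1$ is regular for $\sigma>\sigma_c$, and Lemma~\ref{lem:compact}(iii) applies.

The density $1$ is not regular at $\sigma_c$, since uniqueness would then hold near $\sigma_c$. Thus $Z_c\ne\emptyset$, and $Z_c$ is finite because $\hat W(k)\to0$. We reduce at $(1,\sigma_c,0)$, where $\cN$ is spanned by the functions $\cos(k\cdot x)$ and $\sin(k\cdot x)$ with $k\in Z_c$. We give $\cN$ the $L^2$ scalar product, and write $\tau=|\sigma-\sigma_c|+\delta$ and $c_*=\min_{Z_c}c_{p,k}$.

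\paragraph{The linear part.} By translation invariance, $F(1,\sigma,\delta)=0$. The operator $D_\mu F(1,\sigma,\delta)$ commutes with translations and with $x\mapsto-x$. It therefore multiplies $\cos(k\cdot x)$ and $\sin(k\cdot x)$ by the same real number $\gamma_k(\sigma,\delta)$, and $D_f\mathcal G(0,\sigma,\delta)$ is its restriction to $\cN$.

Let $k\in Z_c$, and differentiate \eqref{eq:u} at $\mu=1$, $\sigma=\sigma_c$, in the direction $\varphi=\cos(k\cdot x)$. We have $\dot V=-\sigma_c\varphi$, $\dot\Gamma=\varphi$ and $\dot\Sigma=(\nabla W\otimes\nabla W)*\varphi$. Hence
\[
\dot u^T=-\frac{\varphi}{\sigma_c},\qquad\dot u^E=-\sigma_c|k|^2\varphi,\qquad
\dot u^B=-\frac{\varphi}{\sigma_c|k|^2}\int(k\cdot\nabla W)^2(1+\cos(k\cdot x))dx,
\]
and \eqref{eq:resp} gives
\begin{equation}\label{eq:gamma}
\gamma_k(\sigma,\delta)=\frac{\sigma-\sigma_c+\delta c_{p,k}}{\sigma_c}+O(\tau^2).
\end{equation}

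\paragraph{Lower bound.} Fix a small $\delta$. For $k\in Z_c$, the function $\gamma_k(\cdot,\delta)$ has a single zero near $\sigma_c$. This zero is simple and equals $\sigma_c-\delta c_{p,k}+O(\delta^2)$. Let $\sigma^*$ be the largest of these zeros, and choose $k$ of maximal length among those with $\gamma_k(\sigma^*,\delta)=0$.

By symmetry, $\mathcal G$ preserves the subspace of $\cN$ made of even functions of $k\cdot x$. On this subspace, the kernel of $D_f\mathcal G(0,\sigma^*,\delta)$ is $\R\cos(k\cdot x)$, and the corresponding eigenvalue crosses zero with nonzero speed. The Crandall-Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR} gives nonzero solutions at temperatures arbitrarily close to $\sigma^*$. Thus $\sigma_c^{\delta,p}\ge\sigma_c-\delta c_*+O(\delta^2)$.

\paragraph{Upper bound.} Let $E(f)=\mathcal E(1+f+h(f,\sigma_c,0))$. This function is real-analytic, by the analytic implicit function theorem, and has a minimum at $0$. Since $D\mathcal E=F(\cdot,\sigma_c,0)$ and $h$ is orthogonal to $\cN$, we have $\nabla E=\mathcal G(\cdot,\sigma_c,0)$. By Taylor's formula,
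\[
\mathcal G(f,\sigma,\delta)=\nabla E(f)+D_f\mathcal G(0,\sigma,\delta)f+O(\tau|f|^2).
\]
Fix $\epsilon>0$, and suppose that there are non-uniform stationary distributions along a sequence $\delta\to0$ with $\sigma\ge\sigma_c-\delta c_*+\epsilon\delta$. By Lemma~\ref{lem:compact}, $\tau\to0$, and they correspond to zeros $f\ne0$ of $\mathcal G$ with $f\to0$. By \eqref{eq:gamma}, we have $c\tau\le\gamma_k\le C\tau$ for all $k\in Z_c$, where $c>0$ depends on $\epsilon$. Hence, eventually,
\[
f\cdot\nabla E(f)\le-\frac c2\tau|f|^2,\qquad|\nabla E(f)|\le2C\tau|f| .
\]
This contradicts Lemma~\ref{lem:angle}, and the expansion follows.

Finally, $k\cdot\nabla W\not\equiv0$ for $k\in Z_c$, because $\hat W(k)\ne0$. So $c_{p,k}>c_{\infty,k}>0$ for finite $p$, which completes the proof of Theorem~\ref{thm:homog}.

\section{Random batches in a four-well potential}\label{sec:wells}

In this section $d=1$ and $W=\pm\cos$. Write $\mathbf e(x)=(\cos x,\sin x)$ and
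\[
m=\mu(\mathbf e),\qquad z=\mu(\cos2x),\qquad\tilde z=\mu(\sin2x).
\]
Then
\begin{equation}\label{eq:Sigma}
V_\mu=U\pm m\cdot\mathbf e,\qquad\Sigma_\mu=\frac12-\frac12(z\cos2x+\tilde z\sin2x)-(m\cdot\mathbf e')^2 .
\end{equation}

\subsection{Attractive interaction: a higher critical temperature}

We prove Theorem~\ref{thm:raise}. The density $\rho^\sigma\propto e^{-U/\sigma}$ is even and $\pi$-periodic, so it is stationary for \eqref{NL}. Let $q(\sigma)=\rho^\sigma(\cos^2x)$. Pairing $x$ with $x+\pi/2$ shows that $\rho^\sigma(\cos 2x)>0$, so $1/2<q<1$. The covariance matrix of $\mathbf e$ under $\rho^\sigma$ is $\mathrm{diag}(q,1-q)$.

\paragraph{The phase transition of \eqref{NL}.} Any other stationary distribution is proportional to $e^{tZ}\rho^\sigma$, with $t=|m|/\sigma>0$ and $Z=\mathbf e\cdot m/|m|$. Under $\rho^\sigma$, the variable $Z$ is symmetric, $|Z|\le1$ and $\E Z^2\le q$. Also $\E Z^{2n+2}<(2n+1)q\,\E Z^{2n}$ for $n\ge1$, because $3q>1$. Comparing power series, we get
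\[
\sigma t=|m|=\frac{\E[Z\sinh(tZ)]}{\E\cosh(tZ)}<qt .
\]
So uniqueness holds whenever $\sigma\ge q(\sigma)$. The space $\cN(\rho^\sigma)$ consists of the functions $v\cdot\mathbf e$ with $\mathrm{diag}(q,1-q)v=\sigma v$. It is trivial if $\sigma>q(\sigma)$, and equals $\R\cos x$ if $\sigma=q(\sigma)$.

Let $a\to\infty$. By Laplace's method, uniformly for $\sigma\in[1/2,1]$, the measure $\rho^\sigma$ converges weakly to the measure with mass $\frac14(1+(-1)^j\tanh(1/\sigma))$ at $j\pi/2$, $0\le j\le3$. Likewise, $a(1-\cos4x)\rho^\sigma$ converges to $\sigma/2$ times that measure. Therefore
\begin{equation}\label{eq:q}
q(\sigma)\to\frac{1+\tanh(1/\sigma)}2,\qquad
q'(\sigma)=\frac{\mathrm{Cov}_{\rho^\sigma}(\cos^2x,U)}{\sigma^2}\to-\frac{1-\tanh^2(1/\sigma)}{2\sigma^2}<0 .
\end{equation}
For large $a$, the equation $\sigma=q(\sigma)$ thus has a unique root, which lies in $(1/2,1)$ and converges as $a\to\infty$. Above this root we have $\sigma>q(\sigma)$. From now on $\sigma$ denotes the root, $\rho=\rho^\sigma$ and $z=2q-1$.

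Take $Sx=x+\pi$ and $\varphi=\cos x$. Convolution with $W$ annihilates $\pi$-periodic functions, so $\chi=\cos^2x-q=\frac12(\cos2x-z)$. Then
\[
2\rho(\varphi^4)-3\rho(\varphi^2\chi)=3q^2-\rho(\cos^4x)\ge3q^2-q>0 .
\]
Along $(1+r\varphi)\rho$, \eqref{eq:Sigma} gives $\dot V=-q\cos x$ and $\dot\Sigma=0$. Since $\rho(\chi U)=\sigma^2q'(\sigma)$ and $q=\sigma$, we obtain
\[
\Lambda_\rho(u^T)=-1+q'(\sigma),
\]
which has a negative limit. So $\rho$ is a pitchfork, and Section~\ref{sec:folds} gives $\sigma\le\sigma_c$. Since uniqueness holds above $\sigma$, we have $\sigma=\sigma_c$, and Theorem~\ref{thm:shift}(ii) applies.

\paragraph{The Euler term.} We have $\dot u^E=\frac q\sigma U'\sin x-q\cos x$. Repeated use of $\rho(U'f)=\sigma\rho(f')$ gives
\[
\Lambda_\rho(u^E)=qz-q^2-\frac12\rho(\chi U'')+\frac\sigma2\rho(\chi'').
\]
Now $U''=-16U-12\cos2x$, and $\rho(\chi U)$ is bounded by \eqref{eq:q}. Hence $\Lambda_\rho(u^E)$ stays bounded as $a\to\infty$.

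\paragraph{The batch term.} For even $\mu$, the function $\sigma\Gamma_\mu(u^B_\mu)'+(\Sigma_\mu\Gamma_\mu)'$ is both constant and odd, so it vanishes. That is,
\[
(u^B_\mu)'=-\frac{\Sigma_\mu'}{\sigma}+\frac{V_\mu'\Sigma_\mu}{\sigma^2}.
\]
It follows that $(\dot u^B)'=q\sigma^{-2}\Sigma_\rho\sin x$ is bounded. Since $\Sigma_\rho=\frac12(1-z\cos2x)$, it also follows that
\[
u^B_\rho=-\frac{\Sigma_\rho}\sigma+\frac1{\sigma^2}\Big(\frac U2+\frac23az\cos^32x+\frac z4\cos^22x\Big).
\]
The quantity $\rho(\chi U)$ is bounded, and $\rho(\chi\cos^32x)=\frac12(1-z^2)+o(1)$. Therefore
\[
\Lambda_\rho(u^B)=a\Big(\frac{z(1-z^2)}{3\sigma^2}+o(1)\Big),
\]
where $z$ has a limit in $(0,1)$. Theorem~\ref{thm:raise} follows from \eqref{eq:cp}, with $\alpha_E=-\Lambda_\rho(u^E)/(2\Lambda_\rho(u^T))$ and $\alpha_B=-\Lambda_\rho(u^B)/(2\Lambda_\rho(u^T))$.

\subsection{Repulsive interaction: a spurious phase transition}

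We prove Theorem~\ref{thm:create}, so $W=\cos x$, $U=-\cos4x$ and $p<\infty$. Two stationary distributions $\rho,\rho'$ of \eqref{NL} satisfy
\[
0\le\int(\rho-\rho')\log\frac{\rho}{\rho'}=-\frac{|\rho(\mathbf e)-\rho'(\mathbf e)|^2}{\sigma}.
\]
So the stationary distribution $\rho\propto e^{-U/\sigma}$ is the only one. It is regular, since $\varphi\in\cN(\rho)$ implies $\sigma\rho(\varphi^2)+|\rho(\varphi\mathbf e)|^2=0$. By Lemma~\ref{lem:compact}(iii), it remains to study $\sigma\le\sigma_0$, for a fixed $\sigma_0$ as small as we like.

Lemma~\ref{lem:smooth} is not uniform as $\sigma\to0$, and we replace it with the next lemma, proved in Appendix~\ref{app:low}. By \eqref{eq:Sigma}, $V_\mu'$ contains only the frequencies $1$ and $4$, and $\Sigma_\mu$ only the frequencies $0$ and $2$. So $V_\mu'\Sigma_\mu$ has a periodic primitive $\Psi_\mu$ of integral zero. Put
\begin{equation}\label{eq:Phi}
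\Phi_\mu=\frac{V_\mu}\sigma-\frac{3\beta}2\Psi_\mu,\qquad\text{where }\ \frac{3\beta}2=\frac{\delta}{2(p-1)\sigma^2}.
\end{equation}

\begin{lemma}\label{lem:low}
Let $\beta_2\ge2$. There are $\sigma_0$ and $C$ such that the following holds for $\sigma\le\sigma_0$ and $0<\beta\le\beta_2$. For every probability measure $\mu$ we can write $\Gamma(\mu,\sigma,\delta)\propto\exp(-\Phi_\mu+w_\mu)$, and for all probability measures $\mu,\mu'$,
\[
\|w_\mu\|_\infty\le C\sigma,\qquad\|w_\mu-w_{\mu'}\|_\infty\le C\big(|\mu(\mathbf e)-\mu'(\mathbf e)|+\sigma\|\mu-\mu'\|_1\big).
\]
\end{lemma}

We may assume $\beta_2\ge2$. We work in the range of the lemma, let constants depend on $\beta_2$, and decrease $\sigma_0$ when needed. Integrating $V'_\mu\Sigma_\mu$ gives
\[
\Psi_\mu=\frac U2+\frac23\big(z\cos^32x-\tilde z\sin^32x\big)+\tilde\Psi_\mu .
\]
Here $\tilde\Psi_\mu$ is a trigonometric polynomial whose coefficients are polynomials in $(m,z,\tilde z)$ that vanish when $m=0$. Consider the probability density $\nu\propto\exp\big(-(\frac1\sigma-\frac{3\beta}4)U\big)$. It is $\pi/2$-periodic, and $\nu(\sin^22x)\le C\sigma$ because $U=2\sin^22x-1$. We have
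\begin{equation}\label{eq:form}
\Gamma(\mu,\sigma,\delta)\propto\nu\,\exp\Big(-\frac{m\cdot\mathbf e}\sigma+\beta z\cos^32x-\beta\tilde z\sin^32x+\frac{3\beta}2\tilde\Psi_\mu+w_\mu\Big).
\end{equation}

\paragraph{The first harmonic is small.} Let $\mu$ be stationary with $m\ne0$, and put $t=|m|/\sigma$ and $Z=\mathbf e\cdot m/|m|$. By \eqref{eq:form}, $\mu\propto\nu e^{-tZ+O(1)}$. The set $\{Z\le-1/2\}$ is an arc of length $2\pi/3>\pi/2$, so its $\nu$-measure is at least $1/4$. Since $\mu(Z)=|m|>0$, we get
\[
0<\nu\big(Ze^{-tZ+O(1)}\big)\le C-ce^{t/2}.
\]
Hence every stationary distribution satisfies
\begin{equation}\label{eq:msmall}
|m|\le C\sigma\qquad\text{and}\qquad\mu\le C\nu .
\end{equation}

\paragraph{A stationary distribution is determined by $z$.} Let $\mu,\mu'$ be stationary with the same value of $z$. Put
\[
h=\mu-\mu',\qquad\bar\mu=\frac{\mu+\mu'}2,\qquad D=\int h\log\frac\mu{\mu'} .
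\]
The logarithmic mean is at most the arithmetic mean, so $D\ge\int h^2/\bar\mu$. By the Cauchy-Schwarz inequality, $h(f)^2\le D\,\bar\mu(f^2)$ for every bounded $f$. In particular $\|h\|_1^2\le D$, and \eqref{eq:msmall} gives
\[
|h(\sin2x)\,h(\sin^32x)|\le C\sigma D .
\]
By \eqref{eq:msmall} again, $\|\tilde\Psi_\mu-\tilde\Psi_{\mu'}\|_\infty\le C(|h(\mathbf e)|+\sigma\|h\|_1)$. Inserting \eqref{eq:form} in the definition of $D$ and using Lemma~\ref{lem:low}, we get
\[
D\le-\frac{|h(\mathbf e)|^2}\sigma+C\sigma D+C\|h\|_1\big(|h(\mathbf e)|+\sigma\|h\|_1\big)\le C'\sigma D,
\]
where the last step is Young's inequality. So $D=0$ and $\mu=\mu'$.

The maps $x\mapsto-x$ and $x\mapsto x+\pi$ preserve both stationarity and $z$. Every stationary distribution therefore belongs to the set $\mathcal S$ of even, $\pi$-periodic probability densities, which is closed in $L^1$.

\paragraph{Reduction to the Curie-Weiss equation.} For $\mu\in\mathcal S$ we have $m=0$ and $\tilde z=0$, and $w_\mu$ is even and $\pi$-periodic. For $y\in[-1,1]$, define $T_y:\mathcal S\to\mathcal S$ by
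\[
T_y(\mu)\propto\nu\exp(\beta y\cos^32x+w_\mu).
\]
Then $\Gamma(\mu,\sigma,\delta)=T_z(\mu)$ with $z=\mu(\cos2x)$.

If the exponent of a normalized density changes by at most $\epsilon$, the density changes by at most $2\epsilon$ in $L^1$. By Lemma~\ref{lem:low}, $T_y$ is thus a $C\sigma$-contraction of $\mathcal S$, and its fixed point $\mu_y$ satisfies $\|\mu_y-\mu_{y'}\|_1\le C|y-y'|$. The stationary distributions correspond bijectively to the solutions of
\[
y=\kappa(y),\qquad\text{where }\ \kappa(y)=\mu_y(\cos2x).
\]
Translation by $\pi/2$ sends $\mu_y$ to $\mu_{-y}$, so $\kappa$ is odd. We claim that
\begin{equation}\label{eq:CW}
y\mapsto\kappa(y)-\tanh(\beta y)\quad\text{is $C\sigma$-Lipschitz on }[-1,1].
\end{equation}
To see this, fix $\mu\in\mathcal S$. The derivative in $y$ of $T_y(\mu)(\cos2x)$ is $\beta\,\mathrm{Cov}_{T_y(\mu)}(\cos2x,\cos^32x)$. Both $\cos2x$ and $\cos^32x$ are within $C\sigma$ of $\mathrm{sign}(\cos2x)$ in $L^1(\nu)$. This sign is uniformly distributed on $\{\pm1\}$ under $\nu$, and $\|w_\mu\|_\infty\le C\sigma$. So the derivative equals $\beta(1-\tanh^2(\beta y))+O(\sigma)$. Replacing $\mu_y$ by $\mu_{y'}$ inside $T_{y'}$ then contributes at most $C\sigma|y-y'|$. This proves \eqref{eq:CW}.

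\paragraph{Counting the solutions.} If $\beta<1-C\sigma$, then $\kappa$ is a contraction by \eqref{eq:CW}, and $0$ is its only fixed point. If $1+C\sigma<\beta\le\beta_2$, then $\kappa(y)>y$ for small $y>0$, while $\kappa(1)<1$. So there is a positive fixed point as well.

Write $\beta=\sigma_\delta^2/\sigma^2$ with $\sigma_\delta=\sqrt{\delta/(3(p-1))}$. For a suitable $C'$, the first case covers $\sigma_\delta+C'\delta\le\sigma\le\sigma_0$, and the second contains $\sigma=\sigma_\delta-C'\delta$. This proves \eqref{eq:sqrt}.

For $\beta\in[\beta_1,\beta_2]$, the zeros of $y-\tanh(\beta y)$ are $0$ and $\pm z_\beta$, and the derivative at these zeros is bounded away from $0$. By \eqref{eq:CW}, for small $\sigma$, the function $y-\kappa(y)$ is strictly monotone and changes sign on a fixed small interval around each of them, and it does not vanish elsewhere. Its zeros are therefore exactly three, namely $0$ and $\pm z_\beta+O(\sigma)$. Since $\sigma=O(\sqrt\delta)$ here, the second point of the theorem follows.

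\paragraph{Instability of $\rho_0=\mu_0$.} Let $L$ be the linearization of $\mu\mapsto P_\mu\mu$ at $\rho_0$, acting on even, $\pi$-periodic $L^1$ functions of integral zero. Write $P=P_{\rho_0}$. Differentiating $P_\mu\Gamma=\Gamma$ in $\mu$ gives $L-P=(I-P)D_\mu\Gamma$, that is,
\[
I-L=(I-P)(I-D_\mu\Gamma).
\]
The operators $L$ and $P$ are compact, and so is $D_\mu\Gamma=(I-P)^{-1}(L-P)$. By Lemma~\ref{lem:low} and $\rho_0(\cos^32x)=0$,
\[
D_\mu\Gamma\,h=\beta\,h(\cos2x)\cos^3(2x)\,\rho_0+O(\sigma\|h\|_1)\quad\text{in }L^1 .
\]
The rank-one operator on the right has eigenvalue $\beta\rho_0(\cos^42x)=\beta+O(\sigma)$, which stays above $1$ and away from it.

Recall that for a compact operator $M$ with $I-M$ invertible, the Leray-Schauder index of $I-M$ is $(-1)^n$, where $n$ is the total multiplicity of the real eigenvalues of $M$ larger than $1$. This index is multiplicative and invariant under homotopy. Hence $I-D_\mu\Gamma$ has index $-1$ for small $\sigma$. Since $\|P\|<1$, the operator $I-P$ has index $1$. So $I-L$ has index $-1$, and $L$ has a real eigenvalue larger than $1$. The proof of Theorem~\ref{thm:create} is complete.

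\appendix

\section{Technical lemmas}\label{app:tech}

\begin{lemma}\label{lem:generic}
Fix $W$. For $U$ in a residual subset of $C^\infty(\T^d)$, every stationary distribution of \eqref{NL}, at every temperature, is regular or a fold.
\end{lemma}

\begin{proof}
We use the Sard-Smale theorem \cite{Sma}: the regular values of a $C^\infty$ Fredholm map between separable Banach manifolds form a residual set.

Fix $\ell\ge0$, and let $\mathcal M$ be the set of pairs $(\rho,\sigma)$ with $\rho$ a positive $C^\ell$ probability density and $\sigma>0$. Define
\[
\Xi:\mathcal M\to C^\ell/\R,\qquad\Xi(\rho,\sigma)=-\sigma\log\rho-W*\rho .
\]
Then $\rho$ is stationary for the potential $U$ at temperature $\sigma$ exactly when $\Xi(\rho,\sigma)=U$. The differential $D\Xi(h,\dot\sigma)=-\sigma Ah-\dot\sigma\log\rho$ is Fredholm of index $1$. It is onto if and only if either $\cN(\rho)=\{0\}$, or $\cN(\rho)=\R\varphi$ and $\rho(\varphi\log\rho)\ne0$. Note that $\rho(\varphi\log\rho)=-\sigma\rho(\varphi u^T_\rho)$.

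Let $\mathcal D\subset\mathcal M$ be the set where $\dim\cN=1$, and take $(\rho,\sigma)\in\mathcal D$ with $\cN(\rho)=\R\varphi$ and $\rho(\varphi^2)=1$. At nearby points of $\mathcal M$, the equation $A(\varphi\rho+h')=\omega\varphi$ with $h'(\varphi)=0$ has a unique solution $(h',\omega)$, which is smooth. Locally $\mathcal D=\{\omega=0\}$, and at $(\rho,\sigma)$
\[
D\omega(h,\dot\sigma)=-h(\varphi^2)+\dot\sigma/\sigma .
\]
So $\mathcal D$ is a hypersurface, and $\Xi|_{\mathcal D}$ is Fredholm of index $0$. At a regular point of $\Xi|_{\mathcal D}$, its differential is injective. The vector $(\varphi\rho,0)\in\ker D\Xi$ is then not tangent to $\mathcal D$, which means that $\rho(\varphi^3)\ne0$.

Every common regular value of $\Xi$ and $\Xi|_{\mathcal D}$ thus has the required property, and these values are dense in $C^\ell/\R$. Let $\mathcal O_n$ be the set of continuous $U$ which have the property for all $\sigma\in[1/n,n]$. Being regular or a fold is an open condition on $(\rho,\sigma)\in\mathcal P\times(0,\infty)$. Moreover, if $U_j\to U$ uniformly, solutions of $\rho_j\propto e^{-(U_j+W*\rho_j)/\sigma_j}$ with $\sigma_j\in[1/n,n]$ have a uniformly convergent subsequence. Hence $\mathcal O_n$ is open for the uniform norm. As it contains a dense subset of every $C^\ell$, the set $\mathcal O_n\cap C^\infty$ is open and dense in $C^\infty$. We conclude by intersecting over $n$.
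\end{proof}

\begin{lemma}\label{lem:angle}
Let $E$ be real-analytic near $0\in\R^n$, with a local minimum at $0$. For every $\eta>0$, we have $f\cdot\nabla E(f)\ge-\eta|f||\nabla E(f)|$ in a neighborhood of $0$.
\end{lemma}

\begin{proof}
Otherwise $0$ lies in the closure of the semi-analytic set where the inequality fails. By the curve selection lemma \cite{Loj}, there is an analytic curve $f(t)$ with $f(0)=0$ which lies in this set for small $t>0$. Its leading Taylor coefficient shows that $f'/|f'|-f/|f|\to0$ as $t\to0^+$. Hence $\frac{d}{dt}E(f(t))<0$ for small $t>0$, which is impossible at a minimum.
\end{proof}

\section{Proof of Lemma~\ref{lem:low}}\label{app:low}

At low temperature the chain $P_\mu$ mixes very slowly, so a small residual in the stationary equation does not by itself control the weights of the wells. Instead, we integrate \eqref{eq:exact} once and estimate the derivative of the ratio $\Gamma/e^{-\Phi_\mu}$. Write $t=\sigma\delta$ and $\Phi=\Phi_\mu$. In the range of the lemma,
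\begin{equation}\label{eq:scales}
\delta\le C\sigma^2,\qquad\sqrt t\le C\sigma^{3/2},\qquad\|\Phi'\|_\infty+\|\Phi''\|_\infty\le C/\sigma .
\end{equation}

\subsection{A first-order equation}

The function $\xi\mapsto B(\xi^2)$ is holomorphic for $|\mathrm{Im}\,\xi|<\sqrt\pi$ and has Gaussian decay in the strip $|\mathrm{Im}\,\xi|\le1$. Also $B(\xi^2)=1-\xi^2/2+O(\xi^4)$. It is therefore the Fourier transform of an even function $\theta$ on $\R$ such that
\[
|\theta(\zeta)|\le Ce^{-|\zeta|},\qquad\int_\R\theta(\zeta)d\zeta=\int_\R\zeta^2\theta(\zeta)d\zeta=1 .
\]
We regard functions on the circle as periodic functions on $\R$. Given $x$, $\zeta$, $s$ and the field $b$, define $X$ and $\tilde b$ by
\[
X+s\delta b(X)=x-\sqrt t\,\zeta,\qquad\tilde b=\frac{b(X)}{1+s\delta b'(X)} .
\]
Then $B_tJ_\mu h(x)=\langle\tilde b\,h(X)\rangle$, where $\langle\,\cdot\,\rangle=\int_\R\int_0^1\E[\,\cdot\,]\,ds\,\theta(\zeta)d\zeta$.

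By \eqref{eq:exact}, $\sigma\Gamma'-B_tJ_\mu\Gamma$ is constant. Let $v$ be the multiple of $e^\Phi\Gamma$ with $v(0)=1$. Then $v'-Rv-Qv'$ is a constant multiple of $e^\Phi$, where
\[
R(x)=\Phi'(x)+\frac1\sigma\big\langle\tilde b\,e^{\Phi(x)-\Phi(X)}\big\rangle,\qquad
Qf(x)=\frac1\sigma\Big\langle\tilde b\,e^{\Phi(x)-\Phi(X)}\int_x^Xf\Big\rangle .
\]
Integrals with endpoints are taken with respect to the usual Lebesgue measure. The constant is fixed by the condition $\int_\T v'=0$. With
\[
\Pi f=f-\frac{e^\Phi}{\int_\T e^\Phi}\int_\T f,\qquad Mf(x)=R(x)\int_0^xf+Qf(x),
\]
we obtain
\begin{equation}\label{eq:v}
v'=\Pi(R+Mv'),\qquad\|\Pi\|_{\mathcal L(L^1)}\le2 .
\end{equation}

\subsection{Estimates on the coefficients}

We claim that
\begin{equation}\label{eq:RQ}
\|R\|_\infty\le C\sigma,\qquad\|Q\|_{\mathcal L(L^1)}\le C\sqrt\sigma .
\end{equation}
By \eqref{eq:scales}, we have $|x-X|\le C\sigma^{3/2}(1+|\zeta|)$ and $|\Phi(x)-\Phi(X)|\le C\sqrt\sigma(1+|\zeta|)$. Fubini's theorem then gives
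\[
\|Qf\|_1\le\frac C\sigma\,\|f\|_1\int_\R\sigma^{3/2}(1+|\zeta|)e^{-(1-C\sqrt\sigma)|\zeta|}d\zeta\le C\sqrt\sigma\|f\|_1 .
\]

To estimate $R$, write $\tilde O(\sigma^r)$ for a quantity bounded by $C\sigma^r(1+|\zeta|)^Ce^{C\sqrt\sigma|\zeta|}$. The average $\langle\,\cdot\,\rangle$ of such a quantity is $O(\sigma^r)$. Functions without an argument are evaluated at $x$. Put
\[
\alpha=\sqrt t\,\zeta\,\Phi'=\tilde O(\sigma^{1/2}),\qquad\gamma=s\delta b\,\Phi'=O(\sigma).
\]
Since $x-X=\sqrt t\,\zeta+s\delta b(X)$, Taylor's formula and \eqref{eq:scales} give
\[
\Phi(x)-\Phi(X)=\alpha+\gamma+\tilde O(\sigma^2),\qquad\tilde b=b-\sqrt t\,\zeta\,b'+\tilde O(\sigma^2).
\]
Consequently
\[
\tilde b\,e^{\Phi(x)-\Phi(X)}=b\Big(1+\gamma+\frac{\alpha^2}2\Big)+\Big[b\Big(\alpha+\alpha\gamma+\frac{\alpha^3}6\Big)-\sqrt t\,\zeta\,b'\Big]+\tilde O(\sigma^2).
\]
The square bracket is odd in $\zeta$, so its average vanishes. Using \eqref{eq:moments}, and then $\Phi'=V_\mu'/\sigma+O(1)$, we get
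\begin{align*}
\big\langle\tilde b\,e^{\Phi(x)-\Phi(X)}\big\rangle
&=-V_\mu'\Big(1+\frac{\sigma\delta}2(\Phi')^2\Big)+\frac\delta2\Phi'\Big((V_\mu')^2+\frac{\Sigma_\mu}{p-1}\Big)+O(\sigma^2)\\
&=-V_\mu'+\frac{\delta\,V_\mu'\Sigma_\mu}{2(p-1)\sigma}+O(\sigma^2),
\end{align*}
because the two terms $\delta(V'_\mu)^3/(2\sigma)$ cancel. By \eqref{eq:Phi}, the last line equals $-\sigma\Phi'+O(\sigma^2)$. This proves \eqref{eq:RQ}.

\paragraph{Dependence on $\mu$.} Let $\mu\ne\mu'$ be probability measures, and put $\mu_\tau=\mu+\tau(\mu'-\mu)/\|\mu'-\mu\|_1$ for complex $\tau$ with $|\tau|\le3$. This complex measure has mass one and total variation at most $4$. Define $\Phi$, $R$ and $Q$ for $\mu_\tau$ by the same formulas, with $\E$ the integral against $\mu_\tau^{\otimes(p-1)}$.

The quantities $X$ and $\tilde b$ depend on $(Y^j)$ but not on $\tau$, so $R$ and $Q$ are holomorphic in $\tau$. The proof of \eqref{eq:RQ} used only \eqref{eq:scales}, a bound on the total variation of $\E$, and the identities $\E1=1$ and \eqref{eq:moments}. All of these hold for $\mu_\tau$, so \eqref{eq:RQ} does too. Since $\|\mu'-\mu\|_1\le2$, Cauchy's estimate gives
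\begin{equation}\label{eq:lip}
\|R_\mu-R_{\mu'}\|_\infty\le C\sigma\|\mu-\mu'\|_1,\qquad\|M_\mu-M_{\mu'}\|_{\mathcal L(L^1)}\le C\sqrt\sigma\,\|\mu-\mu'\|_1 .
\end{equation}
For $\Pi$ we have directly
\begin{equation}\label{eq:lipPi}
\|\Pi_\mu-\Pi_{\mu'}\|_{\mathcal L(L^1)}\le2\|\Phi_\mu-\Phi_{\mu'}\|_\infty\le C\Big(\frac{|\mu(\mathbf e)-\mu'(\mathbf e)|}\sigma+\|\mu-\mu'\|_1\Big).
\end{equation}

\subsection{Conclusion}

By \eqref{eq:RQ}, $\|M\|_{\mathcal L(L^1)}\le C\sqrt\sigma$. For small $\sigma$, \eqref{eq:v} then gives $\|v'\|_1\le C\sigma$, and so $\|v-1\|_\infty\le C\sigma$. Subtracting the equations \eqref{eq:v} for $\mu$ and $\mu'$, we find
\[
v_\mu'-v_{\mu'}'=(\Pi_\mu-\Pi_{\mu'})(R_{\mu'}+M_{\mu'}v_{\mu'}')+\Pi_\mu\big(R_\mu-R_{\mu'}+(M_\mu-M_{\mu'})v_{\mu'}'\big)+\Pi_\mu M_\mu(v_\mu'-v_{\mu'}').
\]
The last term can be absorbed in the left side. By \eqref{eq:lip} and \eqref{eq:lipPi}, the other terms give
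\[
\|v_\mu'-v_{\mu'}'\|_1\le C\big(|\mu(\mathbf e)-\mu'(\mathbf e)|+\sigma\|\mu-\mu'\|_1\big).
\]
Since $v_\mu(0)=v_{\mu'}(0)=1$, the function $w_\mu=\log v_\mu$ satisfies both bounds of Lemma~\ref{lem:low}. \qed

\begin{thebibliography}{CGPS20}
\small
\bibitem[CGPS20]{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting. Long-time behaviour and phase transitions for the McKean-Vlasov equation on the torus. \textit{Arch. Ration. Mech. Anal.} 235, 2020.
\bibitem[CP10]{CP} L. Chayes and V. Panferov. The McKean-Vlasov equation in finite volume. \textit{J. Stat. Phys.} 138, 2010.
\bibitem[CR71]{CR} M. G. Crandall and P. H. Rabinowitz. Bifurcation from simple eigenvalues. \textit{J. Funct. Anal.} 8, 1971.
\bibitem[Daw83]{Daw} D. A. Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \textit{J. Stat. Phys.} 31, 1983.
\bibitem[GLM23]{GLM} A. Guillin, P. Le Bris and P. Monmarch\'e. Some remarks on the effect of the Random Batch Method on phase transition. arXiv:2308.01624.
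\bibitem[HJL24]{HJL} Z. Huang, S. Jin and L. Li. Mean field error estimate of the random batch method for large interacting particle system. arXiv:2403.08336.
\bibitem[HL26]{HL} J. Hu and Z. Liu. Continuity and discontinuity of McKean-Vlasov phase transitions via bifurcation theory. arXiv:2607.10723.
\bibitem[JL22]{JL} S. Jin and L. Li. On the mean field limit of the Random Batch Method for interacting particle systems. \textit{Sci. China Math.} 65, 2022.
\bibitem[JLL20]{JLL} S. Jin, L. Li and J.-G. Liu. Random Batch Methods (RBM) for interacting particle systems. \textit{J. Comput. Phys.} 400, 2020.
\bibitem[JLYZ23]{JLYZ} S. Jin, L. Li, X. Ye and Z. Zhou. Ergodicity and long-time behavior of the Random Batch Method for interacting particle systems. \textit{Math. Models Methods Appl. Sci.} 33, 2023.
\bibitem[JoL25]{JoL} B. Jourdain and A.-D. Le. Nonlinear weak error expansion of McKean-Vlasov stochastic differential equations. arXiv:2511.20389.
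\bibitem[Lan75]{Lan} R. Landauer. Inadequacy of entropy and entropy derivatives in characterizing the steady state. \textit{Phys. Rev. A} 12, 1975.
\bibitem[Loj65]{Loj} S. {\L}ojasiewicz. \textit{Ensembles semi-analytiques}. IHES lecture notes, 1965.
\bibitem[RT96]{RT} G. O. Roberts and R. L. Tweedie. Exponential convergence of Langevin distributions and their discrete approximations. \textit{Bernoulli} 2, 1996.
\bibitem[Sma65]{Sma} S. Smale. An infinite dimensional version of Sard's theorem. \textit{Amer. J. Math.} 87, 1965.
\bibitem[TT90]{TT} D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \textit{Stochastic Anal. Appl.} 8, 1990.
\bibitem[Tug14]{Tug} J. Tugaut. Phase transitions of McKean-Vlasov processes in double-wells landscape. \textit{Stochastics} 86, 2014.
\bibitem[VPT94]{VPT} C. Van den Broeck, J. M. R. Parrondo and R. Toral. Noise-induced nonequilibrium phase transition. \textit{Phys. Rev. Lett.} 73, 1994.
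\bibitem[VZT16]{VZT} S. J. Vollmer, K. C. Zygalakis and Y. W. Teh. Exploration of the (non-)asymptotic bias and variance of stochastic gradient Langevin dynamics. \textit{J. Mach. Learn. Res.} 17, 2016.
\bibitem[YZ22]{YZ} X. Ye and Z. Zhou. Error analysis of time-discrete Random Batch Method for interacting particle systems and associated mean-field limits. arXiv:2206.02166.
\bibitem[Zha24]{Zha} S.-Q. Zhang. A local bifurcation theorem for McKean-Vlasov diffusions. arXiv:2401.14784.
\end{thebibliography}

\end{document}
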